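\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defs}[thm]{Definition}

\newcommand{\Lang}[2]{\mathcal{L}_{#1,#2}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MA}{\mathfrak{B}}
\newcommand{\ZFCm}{\mathrm{ZFC}^{-}}
\newcommand{\cf}{\operatorname{cf}}

\title{AXIOMATIZABILITY OF INFINITE-QUANTIFIER LANGUAGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under GCH, the theorems of Karp and Scott determine which languages $\Lang{\kappa}{\lambda}$ have a complete definable formal system. We show that in ZFC this classification problem has no solution in terms of cardinal arithmetic. For every successor cardinal $\kappa$ and every uncountable $\lambda$ outside the cases of Scott's theorem, two extensions of $L$ with the same cofinalities and the same cardinal exponentiation disagree on whether $\Lang{\kappa}{\lambda}$ is axiomatizable. In particular, Karp's sufficient condition is not necessary. Each of the following is consistently axiomatizable: $\Lang{\omega_2}{\omega_1}$ when CH fails; $\Lang{\aleph_{\omega+1}}{\omega_1}$; and, relative to a Mahlo cardinal, $\Lang{\kappa}{\kappa}$ for $\kappa=2^{\aleph_0}$.
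\end{abstract}

\tableofcontents

\section{Introduction}

Which infinitary languages have a complete formal system? This is the problem to which Karp's monograph \cite{karp} is devoted. Formulas and proofs of $\Lang{\kappa}{\lambda}$ belong to $H_\kappa$, the collection of sets whose transitive closure has cardinality less than $\kappa$, and a formal system is required to be definable over $H_\kappa$. We call the language \emph{axiomatizable} when some such system proves exactly its valid sentences.

Karp constructed complete systems under the hypothesis
\[
\gamma^{\nu}<\kappa\quad\text{for all cardinals }\gamma<\kappa\text{ and }\nu<\lambda. \tag{K}
\]
In the opposite direction, Scott proved that $\Lang{\kappa}{\kappa}$ is not axiomatizable when $\kappa$ is a successor (his theorem appears in \cite{karp}), and Karp obtained further negative results in \cite{karp2}; see \cite{dickmann} for an account. Under GCH the positive and the negative arguments meet, and $\Lang{\kappa}{\lambda}$ is axiomatizable if and only if (K) holds. Later completeness theorems for infinite quantifiers retain an arithmetical hypothesis of this kind, as in \cite{espindola}, or pass to Boolean-valued semantics, as in \cite{mansfield,sv}.

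Without GCH there is a gap between the two arguments. For $\Lang{\omega_2}{\omega_1}$, condition (K) is the continuum hypothesis, while the negative argument needs a way of recovering every subset of $\omega_1$ from countable data, which the failure of CH does not provide. For $\Lang{\aleph_{\omega+1}}{\omega_1}$, condition (K) is refuted by K\"onig's theorem, but the negative argument uses that $\aleph_\omega$ is a strong limit. For $\Lang{\kappa}{\kappa}$ with $\kappa$ weakly but not strongly inaccessible, neither argument applies. To our knowledge, it has not been determined whether (K) is necessary in any of these three cases.

We prove that it is necessary in none of them, and that no other condition on cardinal exponentiation can replace it. Let $\kappa=\gamma^+$ and let $\lambda\leq\kappa$ be uncountable. Scott's argument applies in ZFC when $\lambda=\kappa$, and when $\lambda=\gamma$ is singular. In every other case, and for every regular $\rho\geq\kappa$, we find two cofinality-preserving extensions of $L$ with $2^{\aleph_0}=\rho$ and identical cardinal exponentiation, exactly one of which makes $\Lang{\kappa}{\lambda}$ axiomatizable (Theorem \ref{classification}).

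When (K) fails, a satisfiable sentence need not have any model in $H_\kappa$, and so its satisfiability has to be certified by an object smaller than all of its models. Our certificates are small trees, whose cofinal branches form the elements of a large structure. If the continuum is large, that structure is a model of a fragment of set theory in which random forcing adds a model of the sentence. Three further points make the construction work. Maharam's theorem shows that it does not matter which random reals are used to interpret a certificate. The model before the random reals were added can be recognized inside $H_\kappa$. Finally, the certificates can be added by an iteration which is stopped before it changes the value of $2^{<\kappa}$ that we are aiming at.

The forcing ingredients have a long history. We use a version of the usual forcing for a Kurepa tree \cite{jech} and the almost disjoint coding of Jensen and Solovay \cite{js}. Making an arbitrary large relation definable from a small parameter is an idea of Harrington \cite{harrington}, carried to uncountable cardinals by L\"ucke \cite{lucke}; these are the closest antecedents of our coding. Closing off under persistent statements, and the use of a correct inaccessible cardinal for that purpose, are familiar from the maximality principles of \cite{stavi,hamkins}. Forcing has been applied to the decision problem for cardinality quantifiers in \cite{vaananen}, and to the expressive power of $\Lang{\omega_2}{\omega_1}$ in \cite{shv}.

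The rest of this section fixes the definitions and recalls Scott's argument. Section 2 reduces satisfiability in a random extension to the existence of certain witnesses in the ground model. Section 3 builds a ground model in which witnesses can be presented by trees. The axiomatizability and non-axiomatizability theorems are deduced in Section 4.

\subsection{Definable formal systems}

Throughout, $\kappa$ is a regular uncountable cardinal and $\lambda\leq\kappa$ is an infinite cardinal. The language $\Lang{\kappa}{\lambda}$ has equality, $\kappa$ variables, and $\kappa$ relation and function symbols of each finite arity. It allows conjunctions and disjunctions of sets of fewer than $\kappa$ formulas, and quantification over sets of fewer than $\lambda$ variables. Formulas are coded as elements of $H_\kappa$ in the usual way. Each subformula of a sentence has fewer than $\lambda$ free variables, since it lies in the scope of finitely many quantifiers.

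The word \emph{definable} means first-order definable over $(H_\kappa,\in)$ with parameters. In the positive results we shall say which parameters are used.

\begin{defs}
A \emph{formal system} for $\Lang{\kappa}{\lambda}$ is a definable set of rules $(X,\phi)$, where $\phi$ is a formula and $X$ is a possibly empty set of fewer than $\kappa$ formulas. Its \emph{theorems} form the least set of formulas closed under the rules. The language is \emph{axiomatizable} if there is a formal system such that a sentence is a theorem exactly when it is valid.
\end{defs}

\begin{lemma}\label{definable}
$\Lang{\kappa}{\lambda}$ is axiomatizable if and only if its set of satisfiable sentences is definable.
\end{lemma}

\begin{proof}
By regularity of $\kappa$, each theorem of a formal system has a derivation in $H_\kappa$, so the set of theorems is definable. Conversely, if the set of valid sentences is definable, it can be taken as a set of axioms. Negation relates validity to satisfiability.
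\end{proof}

\subsection{Scott's argument}

We write $\ZFCm$ for set theory without the power set axiom, formulated with collection and the well-ordering principle. A transitive set is \emph{$\delta$-closed} if all of its subsets of cardinality less than $\delta$ are among its elements.

\begin{lemma}\label{sentences}
Let $\omega_1\leq\delta\leq\lambda$, and suppose that $\delta<\kappa$ or that $\kappa$ is a successor. To each first-order formula $\chi$ and each $x\in H_\kappa$ one can definably assign a sentence $\sigma(\delta,\chi,x)$ of $\Lang{\kappa}{\lambda}$ whose models are, up to isomorphism, the $\delta$-closed transitive models of $\ZFCm$ that contain $x$ and satisfy $\chi(x)$.
\end{lemma}

\begin{proof}
Define $D_x(v)$ recursively as $\forall u\,(u\in v\leftrightarrow\bigvee_{y\in x}D_y(u))$. Take the conjunction of $\ZFCm$, the sentence $\exists v\,(D_x(v)\wedge\chi(v))$, the sentence $\neg\exists_{n<\omega}v_n\bigwedge_{n}v_{n+1}\in v_n$, and the sentences
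\[
\forall_{i<\nu}v_i\ \exists w\ \forall u\,\Big(u\in w\leftrightarrow\bigvee_{i<\nu}u=v_i\Big)
\]
for all cardinals $\nu<\delta$.
\end{proof}

The next proposition consists of Scott's theorem and its variants at singular cardinals. We claim no novelty for it, and give the proof in order to locate the remaining cases.

\begin{proposition}\label{scott}
Let $\kappa=\gamma^+$. Then $\Lang{\kappa}{\lambda}$ is not axiomatizable in each of the following cases:
\begin{enumerate}[(a)]
\item $\lambda=\kappa$;
\item $\lambda=\gamma$ and $\gamma$ is singular;
\item $\cf\gamma<\lambda$ and $2^{<\gamma}=\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (c) let $z\in H_\kappa$ be the set of bounded subsets of $\gamma$, and otherwise let $z=\emptyset$. Let $M$ be a $\lambda$-closed transitive model of $\ZFCm$ containing $\gamma$ and $z$. Then $M$ contains every subset of $\gamma$. This is immediate in (a). In (b) and (c), such a subset is a union of $\cf\gamma<\lambda$ bounded subsets, all of which belong to $M$. Hence $M$ computes $H_{\gamma^+}$ correctly.

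Given $\chi$, let $\chi'$ say of $(\gamma,z,x)$ that $\chi(x)$ holds in $H_{\gamma^+}$. Then $H_\kappa\models\chi(x)$ if and only if $\sigma(\lambda,\chi',(\gamma,z,x))$ is satisfiable; for the forward implication, use $H_\theta$ for a large regular $\theta$. By Tarski's theorem on the undefinability of truth, satisfiability is not definable.
\end{proof}

\begin{rmk}
Assume GCH. If $\kappa$ is a limit cardinal, then (K) holds. If $\kappa=\gamma^+$, then either $\lambda\leq\cf\gamma$ and (K) holds, or case (c) applies. This is the classical classification mentioned above.
\end{rmk}

\section{Satisfiability in random extensions}

In this section $W$ is any transitive model of ZFC, and $\kappa\leq\rho$ are regular uncountable cardinals of $W$.

\subsection{Measure algebras}

For an ordinal $\mu$, a \emph{code} for a Baire subset of $2^\mu$ is a countable well-founded labelled tree that describes how to build it from the sets $\{g:g(\xi)=i\}$. Let $\B_\mu$ be the set of codes for sets of positive measure, ordered by inclusion modulo null sets. Let $\MA_\mu$ be the associated measure algebra, with measure $m$. For $\alpha\leq\mu$ we have $\B_\alpha\subseteq\B_\mu$, so that a $\B_\alpha$-name is also a $\B_\mu$-name.

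A point $g\in2^\mu$ is \emph{random over $W$} if it avoids all null sets coded in $W$. Equivalently, $\{p\in\B_\mu^W:g\in p\}$ is a generic filter. We write $W[g]$ for the corresponding extension and $\tau^g$ for the value of a name. Recall that $\B_\mu$ has the Knaster property, so $\B_\mu$ and $\B_\mu\times\B_\mu$ are ccc. Recall also that a concatenation $g^\frown h$ is random over $W$ if and only if $g$ is random over $W$ and $h$ is random over $W[g]$.

We use the following relative form of Maharam's theorem \cite[333C]{fremlin}. Suppose that we are given two totally finite measure algebras, with a closed subalgebra of each. The \emph{relative type} of a non-zero principal ideal is the least number of elements which, together with the trace of the subalgebra, generate it completely. If all non-zero principal ideals of both algebras have the same relative type, then every measure-preserving isomorphism between the subalgebras extends to an isomorphism between the algebras.

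Fix $G\in2^\rho$ random over $W$.

\begin{lemma}\label{reindex}
Let $\alpha<\rho$, let $g\in2^\alpha\cap W[G]$ be random over $W$, and let $\mu$ be an ordinal of cardinality $\rho$. Then $g$ extends to a point $G'\in2^\mu$, random over $W$, such that $W[G']=W[G]$.
\end{lemma}

\begin{proof}
Choose a name $\dot g$ for $g$, and an element $b\in\MA_\rho$ of the generic filter which forces $\dot g$ to be random over $W$. Work in $W$. The formula
\[
\pi(e)=b\wedge\|\dot g\in e\|
\]
defines a $\sigma$-homomorphism from $\MA_\alpha$ to $\MA_\rho|b$, and it is complete because $\MA_\alpha$ is ccc. Its kernel is therefore principal. So there is $e_0$ with $\pi(e_0)=b$ such that $\pi$ maps $\MA_\alpha|e_0$ isomorphically onto a closed subalgebra of $\MA_\rho|b$.

The measure $m\circ\pi$ on $\MA_\alpha|e_0$ is equivalent to $m$. Give $\MA_\mu|e_0$ the product of $m\circ\pi$ with the usual measure on the coordinates in $\mu\setminus\alpha$. Now $\pi$ preserves measure. Every non-zero principal ideal of $\MA_\mu|e_0$ or of $\MA_\rho|b$ has Maharam type $\rho$, and the two subalgebras have type less than $\rho$. Thus all relative types equal $\rho$, and $\pi$ extends to an isomorphism $\MA_\mu|e_0\to\MA_\rho|b$.

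The inverse image of the generic filter determines a random point $G'$ generating the same extension. For $e\in\MA_\alpha$ we have $G'\in e$ if and only if $\pi(e)$ is in the generic filter, that is, if and only if $g\in e$. Hence $G'$ extends $g$.
\end{proof}

The following is an instance of a well-known approximation lemma; see \cite{mitchell,unger}.

\begin{lemma}\label{approx}
Let $x\in W[G]$ be a set of ordinals such that $x\cap a\in W$ for every countable $a\in W$. Then $x\in W$.
\end{lemma}

\begin{proof}
Otherwise, let $b$ force that $\dot x$ is a counterexample. In $W$ we choose conditions $p_i,q_i\leq r_i\leq b$ and ordinals $\xi_i$, for $i<\omega_1$. First let $r_i$ decide $\dot x\cap\{\xi_j:j<i\}$. Since $r_i$ forces $\dot x\notin W$, there are $\xi_i$ and $p_i,q_i\leq r_i$ with $p_i\Vdash\xi_i\in\dot x$ and $q_i\Vdash\xi_i\notin\dot x$. If $j<i$, then $r_i$ is incompatible with one of $p_j,q_j$. So the pairs $(p_i,q_i)$ form an uncountable antichain in $\B_\rho\times\B_\rho$, which is impossible.
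\end{proof}

\subsection{Representations}

The point $G$ is not an element of $H_\kappa^{W[G]}$. We therefore describe elements of this structure using arbitrary short random points, which need not be restrictions of $G$.

\begin{defs}
A \emph{representation} of $x\in H_\kappa^{W[G]}$ is a triple $(g,p,\tau)$ such that, for some $\alpha<\kappa$:
\begin{enumerate}[(i)]
\item $g\in2^\alpha\cap W[G]$ is random over $W$;
\item $p\in\B_\alpha^W$ and $g\in p$;
\item $\tau\in H_\kappa^W$ is a $\B_\alpha$-name and $\tau^g=x$.
\end{enumerate}
\end{defs}

\begin{lemma}\label{represent}
Let $x\in H_\kappa^{W[G]}$ and let $\psi$ be a formula with parameters in $W$. Then $W[G]\models\psi(x)$ if and only if $x$ has a representation $(g,p,\tau)$ such that $p\Vdash_{\B_\rho}\psi(\tau)$ in $W$.
\end{lemma}

\begin{proof}
Given such a representation, extend $g$ to $G'\in2^\rho$ by Lemma \ref{reindex}. Then $G'\in p$ and $\tau^{G'}=x$, so $\psi(x)$ holds in $W[G']=W[G]$.

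For the converse, call a name \emph{small} if it hereditarily involves fewer than $\kappa$ names and conditions. By $\in$-induction, every $x\in H_\kappa^{W[G]}$ has a small name. Indeed, by the ccc there is a set $Y\in W$ of fewer than $\kappa$ small names which includes a name for each element of $x$. Let $\dot x$ be any name for $x$. For $\sigma\in Y$ choose, in $W$, an antichain $A_\sigma$ which is maximal among the conditions forcing $\sigma\in\dot x$. Then
\[
\tau=\{(\sigma,q):\sigma\in Y,\ q\in A_\sigma\} \tag{1}
\]
is a small name for $x$.

Now choose $p$ with $G\in p$ and $p\Vdash\psi(\tau)$. Fewer than $\kappa$ coordinates are mentioned in $p$ and $\tau$, and a permutation of $\rho$ in $W$ moves them into an ordinal $\alpha<\kappa$. Apply this permutation to $G$, $p$ and $\tau$, and restrict the resulting point to $\alpha$.
\end{proof}

The construction of small names also shows that, for $h\in2^\kappa$ random over $W$,
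\[
H_\kappa^{W[h]}=\{\tau^h:\tau\in H_\kappa^W\text{ is a }\B_\kappa\text{-name}\}. \tag{2}
\]

\begin{lemma}\label{elementary}
If $h\in2^\kappa\cap W[G]$ is random over $W$, then $H_\kappa^{W[h]}\prec H_\kappa^{W[G]}$.
\end{lemma}

\begin{proof}
We apply the Tarski--Vaught test. Suppose that $H_\kappa^{W[G]}\models\chi(x,y)$ with $x\in H_\kappa^{W[h]}$. By (2), $x=\tau^{h|\alpha}$ for some $\alpha<\kappa$ and some $\B_\alpha$-name $\tau\in H_\kappa^W$. By Lemma \ref{reindex} we may assume that $G$ extends $h|\alpha$. Argue as in Lemma \ref{represent}, with a permutation that fixes $\alpha$ pointwise. We obtain $0<\beta<\kappa$, a $\B_{\alpha+\beta}$-name $\sigma\in H_\kappa^W$, and a condition $p\in\B_{\alpha+\beta}$, such that $p$ contains a random point extending $h|\alpha$ and
\[
p\Vdash_{\B_\rho}\text{``}H_\kappa\models\chi(\tau,\sigma)\text{''}.
\]

The section of $p$ at $h|\alpha$ contains a point random over $W[h|\alpha]$, so it has positive measure. The first $\omega$ consecutive blocks of $h$ of length $\beta$ after $\alpha$ form a point of $(2^\beta)^\omega$ which is random over $W[h|\alpha]$. One of these blocks, say $h'$, therefore lies in the section. The point $g=(h|\alpha)^\frown h'$ is random over $W$ and belongs to both $p$ and $W[h]$. Extending it by Lemma \ref{reindex}, we get $H_\kappa^{W[G]}\models\chi(x,\sigma^g)$, where $\sigma^g\in H_\kappa^{W[h]}$.
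\end{proof}

\subsection{Witnesses}

To speak of satisfiability without the power set axiom, we read ``$\phi$ is satisfiable'' as follows. There are a structure and a \emph{set} of pairs $(\psi,s)$, with $\psi$ a subformula of $\phi$ and $s$ an assignment to its free variables, such that this set obeys Tarski's clauses and contains $(\phi,\emptyset)$. In ZFC this is the usual notion. Let $\Phi(\mu,x)$ be the formula
\begin{center}
``$\B_\mu$ is a set, $x$ is a pair $(p,\tau)$, and $p\Vdash_{\B_\mu}$ `$\tau$ is satisfiable'\,''.
\end{center}

We fix a finite fragment $Z$ of $\ZFCm$ which includes extensionality and is large enough for two purposes. The forcing theorem for the single formula ``$\tau$ is satisfiable'' should hold over transitive models of $Z$. Also, the notions of code, measure of a coded set, name, formula, assignment and atomic satisfaction should be absolute for these models and for their generic extensions. Only finitely many axioms are used in proving these facts for $\ZFCm$.

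Let $\delta<\kappa$ be regular and uncountable. Two consequences of $\delta$-closure will be used. First, a $\delta$-closed transitive model of $Z$ computes $\B_\mu$ correctly, since it contains all the codes. Second, suppose that a $\delta$-closed transitive set $M$ is a model of $Z$ or a generic extension of one, and that $\phi\in M$ is a sentence of $\Lang{\kappa}{\delta}$. Then
\[
M\models\text{``$\phi$ is satisfiable''}\quad\Longrightarrow\quad\phi\text{ is satisfiable}. \tag{3}
\]
This holds because the assignments over which Tarski's clauses quantify are subsets of $M$ of cardinality less than $\delta$, and hence all belong to $M$.

\begin{defs}
Let $\Psi$ be a first-order formula, and let $\delta$ and $\rho$ be given. A \emph{$\Psi$-witness} for $x$ is a pair $(N,\mu)$ such that $N$ is a $\delta$-closed transitive model of $Z$, $\mu\in N$ is an ordinal, $|N|=|\mu|=\rho$, $x\in N$, and $N\models\Psi(\mu,x)$.
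\end{defs}

\begin{lemma}\label{hull}
Suppose that $\rho^{<\delta}=\rho$, that $x\in H_\kappa$, and that $H_\theta\models\Psi(\rho,x)$ for some regular $\theta>\rho$. Then $x$ has a $\Psi$-witness.
\end{lemma}

\begin{proof}
Take an elementary submodel of $H_\theta$ of cardinality $\rho$ which includes $\rho+1$ and the transitive closure of $\{x\}$, and which is closed under sequences of length less than $\delta$. If $N$ is its transitive collapse, then $(N,\rho)$ is a witness.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that $\rho^{<\delta}=\rho$ in $W$, and let $\phi\in W[G]$ be a sentence of $\Lang{\kappa}{\delta}$. Then $\phi$ is satisfiable in $W[G]$ if and only if it has a representation $(g,p,\tau)$ such that $(p,\tau)$ has a $\Phi$-witness in $W$.
\end{proposition}

\begin{proof}
If $\phi$ is satisfiable, Lemma \ref{represent} gives a representation for which $\Phi(\rho,(p,\tau))$ holds in $W$. It then holds in $H_\theta^W$ for all large regular $\theta$, and Lemma \ref{hull} provides a witness.

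Conversely, let $(N,\mu)$ be a witness for $(p,\tau)$ in $W$. By Lemma \ref{reindex}, extend $g$ to $G'\in2^\mu$ with $W[G']=W[G]$. The filter of $G'$ is generic over $N$ and contains $p$, and $\tau^{G'}=\phi$. So $N[G']\models$ ``$\phi$ is satisfiable''.

By (3), it remains to see that $N[G']$ is $\delta$-closed in $W[G']$. Let $y\subseteq N[G']$ have cardinality less than $\delta$. By the ccc, there is in $W$ a set $Y\subseteq N$ of fewer than $\delta$ names which includes a name for each element of $y$. Formula (1) then produces in $W$ a name for $y$ which is a subset of $N$ of cardinality less than $\delta$. This name belongs to $N$, so $y\in N[G']$.
\end{proof}

\section{Structures on the branches of a tree}

In this section the ground model is $L$, and $\delta<\kappa\leq\rho$ are regular uncountable cardinals. In particular $\delta^{<\delta}=\delta$ and $\rho^{<\rho}=\rho$. A forcing is \emph{${<}\delta$-closed} if every descending sequence of length less than $\delta$ has a lower bound. For $T\subseteq2^{<\delta}$ we put
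\[
[T]=\{b\in2^\delta:b|i\in T\text{ for all }i<\delta\}.
\]

\subsection{A tree with prescribed branches}

A condition of the forcing $\K$ is a triple $(\beta,t,f)$ with the following properties:
\begin{enumerate}[(i)]
\item $\beta<\delta$, and $t\subseteq2^{\leq\beta}$ is closed under initial segments and has cardinality less than $\delta$;
\item $f$ maps a non-empty subset of $\rho$ of cardinality less than $\delta$ into $t\cap2^\beta$.
\end{enumerate}
We set $(\beta',t',f')\leq(\beta,t,f)$ if $\beta'\geq\beta$, $t'\cap2^{\leq\beta}=t$, and $f'(\xi)$ is defined and extends $f(\xi)$ for every $\xi\in\operatorname{dom}f$.

A descending sequence $(\beta_i,t_i,f_i)$ of length less than $\delta$ has the lower bound
\[
\beta=\sup_i\beta_i,\qquad f(\xi)=\bigcup_i f_i(\xi),\qquad t=\bigcup_i t_i\cup\operatorname{ran}f. \tag{4}
\]
If the supremum is not attained, the top level of $t$ consists only of the nodes $f(\xi)$.

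Two conditions with the same $\beta$ and $t$, whose functions agree on their common domain, are compatible. By the $\Delta$-system lemma, $\K$ is $\delta^+$-cc. Its cardinality is $\rho$.

A generic filter $K$ yields a tree $T\subseteq2^{<\delta}$ with levels of cardinality less than $\delta$, together with branches $b_\xi\in[T]$ for $\xi<\rho$. These branches are pairwise distinct, since any condition can be extended by one level so as to separate two given indices.

\begin{lemma}\label{branches}
In every extension of $L[K]$ by a ${<}\delta$-closed forcing, $[T]=\{b_\xi:\xi<\rho\}$.
\end{lemma}

\begin{proof}
Let $\dot\PP$ name the forcing, and suppose that $(k_0,\dot p_0)\in\K*\dot\PP$ forces that $\dot b\in[T]$ differs from every $b_\xi$. We choose a descending sequence $(k_n,\dot p_n)$, where $k_n=(\beta_n,t_n,f_n)$, such that $\beta_{n+1}>\beta_n$ and
\[
(k_{n+1},\dot p_{n+1})\Vdash\dot b|\beta_{n+1}\neq b_\xi|\beta_{n+1}\quad\text{for all }\xi\in\operatorname{dom}f_n.
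\]
This is possible because $\delta$ remains regular. Some level is forced to separate $\dot b$ from these fewer than $\delta$ branches; we decide such a level and extend the tree beyond it.

Let $k=(\beta,t,f)$ be the lower bound (4) of the $k_n$. It forces that the $\dot p_n$ form a descending sequence, so let $\dot p$ name a lower bound. Then $(k,\dot p)$ forces that $\dot b|\beta$ differs from every $f(\xi)$. These are the only nodes of $T$ at level $\beta$, which contradicts $\dot b\in[T]$.
\end{proof}

\subsection{Relations on branches}

\begin{defs}
For $R\subseteq T\times T$, let $\lim R$ be the set of pairs $(b,c)\in[T]\times[T]$ such that $(b|i,c|i)\in R$ for all sufficiently large $i<\delta$.
\end{defs}

Given $E\subseteq[T]\times[T]$, the following almost disjoint coding $\A(E)$ adds a set $R$ with $\lim R=E$. A condition is a pair $(r,F)$. Here $r$ is a $2$-valued function on the pairs of nodes of $T$ having a common length less than some $\beta_r<\delta$, and $F\subseteq E$ has cardinality less than $\delta$. We set $(r',F')\leq(r,F)$ if $r'\supseteq r$, $F'\supseteq F$, and
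\[
r'(b|i,c|i)=1\quad\text{whenever }(b,c)\in F\text{ and }\beta_r\leq i<\beta_{r'}.
\]
Coordinatewise unions show that $\A(E)$ is ${<}\delta$-closed. Two conditions $(r,F)$ and $(r,F')$ have the common extension $(r,F\cup F')$.

Let $R$ be the set of pairs that receive the value $1$ in the generic filter. Each element of $E$ can be added to $F$, so $E\subseteq\lim R$. Suppose that $(b,c)\notin E$ and that $(r,F)$ is a condition. For all large $i$, the pair $(b|i,c|i)$ is not the restriction of any pair in $F$. We may then extend $r$ through level $i$, giving this pair the value $0$ and all other new pairs the value $1$. By density, $(b,c)\notin\lim R$. Together with Lemma \ref{branches}, this gives $\lim R=E$.

\begin{lemma}\label{iteration}
In $L[K]$ there is an iteration $(\PP_\zeta)_{\zeta\leq\rho^+}$ such that:
\begin{enumerate}[(a)]
\item each $\PP_\zeta$ is ${<}\delta$-closed and $\delta^+$-cc, and its conditions have supports of cardinality less than $\delta$;
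\item for $\zeta<\rho^+$, the forcing $\PP_\zeta$ has a dense subset of cardinality at most $\rho$;
\item $\PP_{\rho^+}$ forces that every binary relation on $[T]$ has the form $\lim R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any iteration of forcings $\A(\dot E_\zeta)$ with supports of cardinality less than $\delta$. It is ${<}\delta$-closed. Hence $[T]$ never changes, and every condition of every iterand belongs to $L[K]$.

Call a condition of the iteration \emph{determined} if all its coordinates are check names. Determined conditions are dense. Indeed, by closure, any $p_n$ has an extension $p_{n+1}$ such that $p_{n+1}|\zeta$ decides $p_n(\zeta)$ for every $\zeta$ in the support of $p_n$. Repeat this $\omega$ times, and at each coordinate take the union of the decided values. Induction on the coordinates shows that the result is a determined condition below all the $p_n$.

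For $\zeta<\rho^+$ there are at most $\rho^{<\delta}=\rho$ determined conditions in $\PP_\zeta$, which proves (b). Given $\delta^+$ determined conditions, we can thin them out so that their supports form a $\Delta$-system. Since $\delta^{<\delta}=\delta$, two of them have the same first components $r$ at all coordinates of the root. Taking unions of the second components gives a common extension. This proves (a).

By the chain condition, each binary relation on $[T]$ in the final extension appears at a stage before $\rho^+$. At each such stage there are at most $\rho^\rho=\rho^+$ nice names for these relations. The usual bookkeeping therefore chooses the $\dot E_\zeta$ so that (c) holds.
\end{proof}

\subsection{Presented witnesses}

\begin{defs}
Two sets $R,R'\subseteq T\times T$ \emph{present} the witness $(N,\mu)$ if there is an isomorphism $j:([T],\lim R)\to(N,\in)$ such that $\lim R'$ is the graph of an injection of $[T]$ into $\{b:j(b)\in\mu\}$.
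\end{defs}

In the final model of Lemma \ref{iteration} every witness has a presentation, but $2^\delta=\rho^+$. We need only one presented witness for each $x$ that has a witness, and this is achieved earlier.

\begin{proposition}\label{ground}
There is a cofinality-preserving generic extension $W$ of $L$, containing a tree $T\subseteq2^{<\delta}$ with $|[T]|=\rho$, such that:
\begin{enumerate}[(a)]
\item $W$ and $L$ have the same sequences of ordinals of length less than $\delta$;
\item in $W$, $\theta^\nu=\max(\rho,(\theta^\nu)^L)$ for all cardinals $\theta\geq2$ and $\nu\geq\delta$;
\item in $W$, for every $\Psi$, each $x\in H_\kappa$ that has a $\Psi$-witness has one presented by two subsets of $T\times T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Force with $\K*\dot\PP_{\rho^+}$, and let $W_\zeta$ be the intermediate extension by $\K*\dot\PP_\zeta$. All these models have the same cofinalities, the same sequences of ordinals of length less than $\delta$, and the same $[T]$. In $W_{\rho^+}$ every witness can be copied onto $[T]$, and so has a presentation by Lemma \ref{iteration}(c). Each presentation appears at a stage before $\rho^+$.

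For $\zeta<\rho^+$, the set $H_\kappa^{W_\zeta}$ has cardinality $\rho$. So there is $c(\zeta)<\rho^+$ with the following property: whenever $x\in H_\kappa^{W_\zeta}$ has a $\Psi$-witness in $W_{\rho^+}$, some such witness has a presentation belonging to $W_{c(\zeta)}$. Choose $\eta<\rho^+$ of cofinality $\rho$ and closed under $c$, and put $W=W_\eta$.

Item (a) follows from closure. In (b), the upper bound is the count of nice names for a $\delta^+$-cc forcing of density at most $\rho$. The lower bound holds since $|[T]|=\rho$ and cardinals are preserved.

For (c), let $x\in H_\kappa^W$ have a $\Psi$-witness in $W$. Code $x$ by a bounded subset of $\kappa$. A nice name for this set involves fewer than $\kappa$ conditions, each with support of cardinality less than $\delta$. Since $\cf\eta\geq\kappa$, we have $x\in W_\zeta$ for some $\zeta<\eta$. The witness remains a witness in $W_{\rho^+}$, because no new sequences of length less than $\delta$ are added and $\rho$ remains a cardinal. Hence some $\Psi$-witness $(N,\mu)$ for $x$ in $W_{\rho^+}$ has a presentation $R,R'\in W_{c(\zeta)}\subseteq W$.

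Since $[T]$ is the same in $W$ and $W_{\rho^+}$, so are $\lim R$, $\lim R'$ and the transitive collapse of $([T],\lim R)$. Thus $(N,\mu)$ belongs to $W$, and it is a witness presented by $R,R'$ there.
\end{proof}

\begin{lemma}\label{firstorder}
In $W$, for each $\Psi$, the set of $x\in H_\kappa$ that have a $\Psi$-witness is definable from $\delta$ and $T$. If $\rho=\kappa$, it is definable from $\delta$ alone.
\end{lemma}

\begin{proof}
The tree $T$, its branches and the subsets of $T\times T$ belong to $H_\kappa$. So $[T]$, $\lim R$ and $\lim R'$ are uniformly definable classes of $H_\kappa$. Write $E=\lim R$. By Proposition \ref{ground}(c) and the Mostowski collapse, $x$ has a $\Psi$-witness if and only if there are $R,R'\subseteq T\times T$, a branch $a\in[T]$, and a function $f$ from the transitive closure of $\{x\}$ to $[T]$, such that:
\begin{enumerate}[(i)]
\item $([T],E)\models Z$, and there is no infinite $E$-descending sequence;
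\item each subset of $[T]$ of cardinality less than $\delta$ is the set of $E$-predecessors of a branch;
\item for each $u\in\operatorname{dom}f$, the $E$-predecessors of $f(u)$ are exactly the $f(v)$ with $v\in u$;
\item $([T],E)\models$ ``$a$ is an ordinal and $\Psi(a,f(x))$'';
\item $\lim R'$ is the graph of an injection of $[T]$ into the $E$-predecessors of $a$.
\end{enumerate}
Here (iii) says that $f(x)$ collapses to $x$, and (v) says that $a$ collapses to an ordinal of cardinality $\rho$. All the objects quantified over belong to $H_\kappa$, and $Z$ is finite. So this is a first-order definition.

Now let $\rho=\kappa$. Conditions (i)--(v) yield a witness for any $T\subseteq2^{<\delta}$ with $|[T]|=\kappa$. Since $2^\delta=\kappa$, this equality says just that the class $[T]$ is not a set of $H_\kappa$. We can therefore add that requirement and quantify $T$ existentially.
\end{proof}

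\section{Axiomatizability}

\subsection{Successors of singular cardinals}

The model of the previous section already settles the case in which (K) fails because of K\"onig's theorem.

\begin{thm}\label{singular}
Let $\delta<\kappa$ be regular uncountable cardinals of $L$. There is a cofinality-preserving extension of $L$ in which GCH holds below $\delta$ and $\Lang{\kappa}{\lambda}$ is axiomatizable for every $\lambda\leq\delta$. The definition uses only the parameters $\delta$ and $\lambda$.
\end{thm}

\begin{proof}
Take $W$ from Proposition \ref{ground} with $\rho=\kappa$, and let $\Psi(\mu,x)$ be ``$x$ is satisfiable''. By Lemma \ref{hull} and (3), a sentence of $\Lang{\kappa}{\lambda}$ is satisfiable in $W$ if and only if it has a $\Psi$-witness. Apply Lemmas \ref{firstorder} and \ref{definable}.
\end{proof}

\begin{cor}
If ZFC is consistent, then for each $n\geq1$ the axiomatizability of $\Lang{\aleph_{\omega+1}}{\aleph_n}$ is independent of ZFC, even when GCH is assumed below $\aleph_n$.
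\end{cor}

\begin{proof}
Use Theorem \ref{singular} with $\delta=\aleph_n$ for one direction, and Proposition \ref{scott}(c) in $L$ for the other.
\end{proof}

\subsection{Axiomatizability with a large continuum}

\begin{thm}\label{positive}
Let $\delta<\kappa\leq\rho$ be regular uncountable cardinals of $L$. There is a cofinality-preserving extension of $L$ in which
\[
\theta^\nu=\max\big(\rho,(\theta^\nu)^L\big)\quad\text{for all cardinals }\theta\geq2\text{ and }\nu\geq\omega, \tag{5}
\]
and in which $\Lang{\kappa}{\lambda}$ is axiomatizable for every $\lambda\leq\delta$. If $\rho=\kappa$, the definition uses only the parameters $\delta$ and $\lambda$.
\end{thm}

\begin{proof}
Take $W$ from Proposition \ref{ground} and let $G\in2^\rho$ be random over $W$. The forcing $\B_\rho$ is ccc, has cardinality $\rho$ and adds $\rho$ reals. So $W[G]$ has the cofinalities of $L$, and (5) follows from Proposition \ref{ground}(a) and (b).

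We first show that $H_\kappa^W$ is definable without parameters over $H_\kappa^{W[G]}$. The set $L_\kappa$ is so definable, as the class of constructible sets. The models $W$ and $L$ have the same countable sets of ordinals. By Lemma \ref{approx}, a bounded set $x\subseteq\kappa$ in $W[G]$ therefore belongs to $W$ if and only if
\[
x\cap a\in L_\kappa\quad\text{for every countable set of ordinals }a\in L_\kappa.
\]
The elements of $H_\kappa^W$ are exactly the sets coded by such $x$, through G\"odel pairing and the transitive collapse. This gives the required definition.

It follows that the relation ``$(g,p,\tau)$ is a representation of $\phi$'' is definable. Indeed, for $\alpha<\kappa$ all codes in $W$ for null subsets of $2^\alpha$ belong to $H_\kappa^W$, and the recursion computing $\tau^g$ takes place inside $H_\kappa^{W[G]}$. The statement ``$(p,\tau)$ has a $\Phi$-witness in $W$'' is definable as well, by relativizing the formula of Lemma \ref{firstorder} to $H_\kappa^W$.

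Proposition \ref{criterion} now defines satisfiability for the sentences of $\Lang{\kappa}{\lambda}$, and Lemma \ref{definable} completes the proof. The assertion about parameters follows from the last part of Lemma \ref{firstorder}.
\end{proof}

\subsection{Non-axiomatizability with the same arithmetic}

If the random reals are added directly to $L$, the outcome is the opposite one. Scott's argument is not available, since it requires the models of a sentence to include all of $H_\kappa$. We show that they can be made to contain an elementary substructure of $H_\kappa$, which is enough.

\begin{thm}\label{negative}
Let $\kappa\leq\rho$ be regular uncountable cardinals of $L$, where $\kappa$ is not a limit of inaccessible cardinals, and let $G\in2^\rho$ be random over $L$. Then $L[G]$ satisfies (5), and in $L[G]$ no language $\Lang{\kappa}{\lambda}$ with $\omega_1\leq\lambda\leq\kappa$ is axiomatizable.
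\end{thm}

\begin{proof}
Equation (5) follows by counting names. Choose $\gamma<\kappa$ such that, in $L$, $\kappa$ is either the least cardinal above $\gamma$ or the least regular limit cardinal above $\gamma$. Fix the applicable description of $\kappa$, and work in $L[G]$.

Let $M$ be an $\omega_1$-closed transitive model of $\ZFCm$ in which the power set of $\omega$ exists. Then $M$ contains all the reals and a well-ordering of them, so it contains an ordinal which is at least $\rho$. In particular $\kappa$ and $L_\kappa$ belong to $M$. The models $L^M$ and $L$ agree about cardinals and cofinalities below $\kappa$, since the relevant functions lie in $L_\kappa$, and $\kappa$ is regular in both. So our description of $\kappa$ from $\gamma$ defines $\kappa$ in $L^M$ as well.

For a formula $\chi$, let $\chi'$ make the following assertion about $(\gamma,x)$. The power set of $\omega$ exists; the description defines in $L$ an ordinal $\kappa$; and there is $h\in2^\kappa$, avoiding every null set coded in $L_\kappa$, such that the set
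\[
S_h=\{\tau^h:\tau\in L_\kappa\text{ is a }\B_\kappa^L\text{-name}\}
\]
contains $x$ and satisfies $\chi(x)$. We claim that, for $x\in H_\kappa$,
\[
H_\kappa\models\chi(x)\quad\Longleftrightarrow\quad\sigma(\omega_1,\chi',(\gamma,x))\text{ is satisfiable}. \tag{6}
\]

Suppose that the sentence has a model, which we may take to be transitive. By the preceding discussion it identifies $\kappa$ correctly. Its point $h$ is thus random over $L$, and $S_h=H_\kappa^{L[h]}$ by (2). Lemma \ref{elementary} gives $H_\kappa\models\chi(x)$.

Conversely, suppose that $H_\kappa\models\chi(x)$. Take a representation $(g,p,\tau)$ of $x$, extend $g$ to $G'\in2^\rho$ by Lemma \ref{reindex}, and put $h=G'|\kappa$. Then $x\in S_h\prec H_\kappa$. So $H_\theta$ is a model of the sentence for all large regular $\theta$.

This proves (6). By Tarski's theorem, satisfiability is not definable.
\end{proof}

We can now give the answer for all successor cardinals.

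\begin{thm}\label{classification}
In $L$, let $\kappa=\gamma^+$ and $\omega_1\leq\lambda\leq\kappa$.
\begin{enumerate}[(a)]
\item If $\lambda=\kappa$, or if $\lambda=\gamma$ is singular, then $\Lang{\kappa}{\lambda}$ is not axiomatizable in any cofinality-preserving extension.
\item Otherwise, for every regular $\rho\geq\kappa$ there are two cofinality-preserving extensions with $2^{\aleph_0}=\rho$ and the same cardinal exponentiation, such that $\Lang{\kappa}{\lambda}$ is axiomatizable in one and not in the other.
\end{enumerate}
The conclusion of (b) also holds when $\kappa$ is inaccessible but not a limit of inaccessibles, and $\omega_1\leq\lambda<\kappa$.
\end{thm}

\begin{proof}
Item (a) is contained in Proposition \ref{scott}. In the remaining cases there is a regular $\delta$ with $\lambda\leq\delta<\kappa$, namely $\lambda$ if it is regular and $\lambda^+$ if it is not. Apply Theorems \ref{positive} and \ref{negative}.
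\end{proof}

\begin{cor}
If ZFC is consistent, the axiomatizability of $\Lang{\omega_2}{\omega_1}$ is independent of the theory
\[
\mathrm{ZFC}\ +\ 2^{\aleph_0}=2^{\aleph_1}=\aleph_2\ +\ \text{``}2^\nu=\nu^+\text{ for all }\nu\geq\aleph_2\text{''}.
\]
It is consistent with this theory that the valid sentences of $\Lang{\omega_2}{\omega_1}$ are definable over $H_{\omega_2}$ without parameters.
\end{cor}

\begin{proof}
Take $\lambda=\delta=\omega_1$ and $\kappa=\rho=\omega_2$ in Theorems \ref{positive} and \ref{negative}, and note that $\omega_1$ is definable over $H_{\omega_2}$.
\end{proof}

\subsection{Weakly inaccessible cardinals}

For $\Lang{\kappa}{\kappa}$, condition (K) says that $\kappa$ is strongly inaccessible, and Scott's theorem shows that axiomatizability requires $\kappa$ to be weakly inaccessible. Our last result shows that strong inaccessibility is not required. There is no room for a tree of height $\delta$ between $\lambda$ and $\kappa$, and we use reflection in its place.

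\begin{thm}\label{inaccessible}
Let $\kappa$ be inaccessible in $L$, with $L_\kappa\prec_{\Sigma_3}L$, and let $G\in2^\kappa$ be random over $L$. In $L[G]$ we have $2^{\aleph_0}=\kappa$, and the valid sentences of $\Lang{\kappa}{\kappa}$ are definable without parameters. Consequently $\Lang{\kappa}{\lambda}$ is axiomatizable for every $\lambda\leq\kappa$.
\end{thm}

\begin{proof}
Let $U(\beta,\delta,x)$ say that there are a $\delta$-closed transitive model $N$ of $Z$ and an ordinal $\mu>\beta$ with $x,\mu\in N$ and $N\models\Phi(\mu,x)$. Being $\delta$-closed is a $\Pi_1$ property, so $U$ is $\Sigma_2$.

Since $\kappa$ is a regular limit cardinal, each sentence $\phi$ of $\Lang{\kappa}{\kappa}$ belongs to $\Lang{\kappa}{\delta}$ for some regular uncountable $\delta<\kappa$. We claim that, for any such $\delta$, the sentence $\phi$ is satisfiable in $L[G]$ if and only if it has a representation $(g,p,\tau)$ such that
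\[
L_\kappa\models\forall\beta\ U(\beta,\delta,(p,\tau)). \tag{7}
\]
This suffices, because $L_\kappa=H_\kappa^L$ is definable over $H_\kappa^{L[G]}$, and hence so is the notion of representation.

We use Proposition \ref{criterion} with $W=L$ and $\rho=\kappa$. If $\phi$ is satisfiable, it has a representation for which $(p,\tau)$ has a $\Phi$-witness in $L$. Then $U(\beta,\delta,(p,\tau))$ holds in $L$ for every $\beta<\kappa$, and (7) follows by $\Sigma_2$-elementarity.

Conversely, assume (7). By $\Sigma_3$-elementarity, $U(\kappa,\delta,(p,\tau))$ holds in $L$, say with $N$ and $\mu$. In $L$, take an elementary submodel of $N$ of cardinality $\kappa$ which is closed under sequences of length less than $\delta$, and which includes $\kappa\cup\{\mu\}$ and the transitive closure of $\{(p,\tau)\}$. Its transitive collapse, together with the image of $\mu$, is a $\Phi$-witness for $(p,\tau)$. So $\phi$ is satisfiable.
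\end{proof}

\begin{rmk}
If $\theta$ is Mahlo in $L$, there is an inaccessible $\kappa<\theta$ with $L_\kappa\prec L_\theta$, so the hypothesis of Theorem \ref{inaccessible} holds in $L_\theta$. The theorem also shows that the restriction on $\kappa$ in Theorem \ref{negative} cannot simply be omitted. On the other hand, adding $\kappa$ random reals to $L$ for the least inaccessible $\kappa$ makes $\Lang{\kappa}{\kappa}$ non-axiomatizable. Thus, relative to a Mahlo cardinal, both answers are consistent for a weakly inaccessible $\kappa=2^{\aleph_0}$.
\end{rmk}

\subsection{Future work}

Our positive theorems produce complete systems in the sense in which Scott's theorem excludes them, that is, systems definable over $H_\kappa$. We do not claim that Karp's particular schemata are complete in these models, and it would be interesting to find equally natural schemata that are. We also do not know whether the conclusion of Theorem \ref{inaccessible} can be obtained from a single inaccessible cardinal.

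\begin{thebibliography}{99}

\bibitem{dickmann} M. A. Dickmann, \emph{Large infinitary languages}, North-Holland, 1975.

\bibitem{espindola} C. Esp\'indola, \emph{Infinitary generalizations of Deligne's completeness theorem}, arXiv:1709.01967.

\bibitem{fremlin} D. H. Fremlin, \emph{Measure theory, Volume 3: Measure algebras}, Torres Fremlin, 2002.

\bibitem{hamkins} J. D. Hamkins, \emph{A simple maximality principle}, J. Symbolic Logic 68 (2003).

\bibitem{harrington} L. Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977).

\bibitem{jech} T. Jech, \emph{Trees}, J. Symbolic Logic 36 (1971).

\bibitem{js} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.

\bibitem{karp} C. Karp, \emph{Languages with expressions of infinite length}, North-Holland, 1964.

\bibitem{karp2} C. Karp, \emph{Nonaxiomatizability results for infinitary systems}, J. Symbolic Logic 32 (1967).

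\bibitem{lucke} P. L\"ucke, \emph{$\Sigma^1_1$-definability at uncountable regular cardinals}, J. Symbolic Logic 77 (2012).

\bibitem{mansfield} R. Mansfield, \emph{The completeness theorem for infinitary logic}, J. Symbolic Logic 37 (1972).

\bibitem{mitchell} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972).

\bibitem{sv} J. M. Santiago and M. Viale, \emph{Boolean valued semantics for infinitary logics}, arXiv:2112.09416.

\bibitem{shv} S. Shelah and J. V\"a\"an\"anen, \emph{Stationary sets and infinitary logic}, arXiv:math/9706225.

\bibitem{stavi} J. Stavi and J. V\"a\"an\"anen, \emph{Reflection principles for the continuum}, in Logic and Algebra, Contemp. Math. 302, Amer. Math. Soc., 2002.

\bibitem{unger} S. Unger, \emph{Fragility and indestructibility II}, Ann. Pure Appl. Logic 166 (2015).

\bibitem{vaananen} J. V\"a\"an\"anen, \emph{Boolean valued models and generalized quantifiers}, Ann. Math. Logic 18 (1980).

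\end{thebibliography}

\end{document}
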